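\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypo}[theorem]{Hypothesis}
\newtheorem{hyp}[theorem]{Hypotheses}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\uu}{{\bm u}}
\newcommand{\f}{{\bm f}}
\newcommand{\A}{\bm{\mathcal A}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

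\title[Maximal inequalities for Markov generators]{Maximal inequalities for Markov generators and the domain of vector-valued elliptic operators with unbounded coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Maximal inequalities, reverse H\"older potentials, Markov semigroups, vector-valued elliptic operators, unbounded coefficients}
\subjclass[2020]{47D07, 47D08, 35J47, 35K45}

\begin{abstract}
We prove that Shen's $L^p$ maximal inequality for reverse H\"older potentials holds for the generator of every positive semigroup which is contractive in $L^1$ and in $L^\infty$, once averages over balls are replaced by a power of the adjoint resolvent. No symmetry, analyticity, locality, doubling property or kernel bound is assumed, and there is no loss in the exponent. A second criterion, checked by differentiating the potential, applies to diffusion operators with arbitrary smooth coefficients. From both criteria we derive generation results, with a description of the domain, for elliptic systems coupled up to the first order, whose potential need not vary slowly or dominate the drift.
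\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the domain in $L^p(\Rd;\C^m)$, $1<p<\infty$, of the operator
\begin{equation}\label{opA}
\A\uu=\dv(Q\nabla\uu)+\langle F,\nabla\rangle\uu+\sum_{i=1}^rB^iX_i\uu-V\uu=:\cL\uu+\sum_{i=1}^rB^iX_i\uu-V\uu .
\end{equation}
Here $Q=\sum_{i=1}^r\sigma_i\otimes\sigma_i$ and $X_i=\langle\sigma_i,\nabla\rangle$, the functions $B^i$ and $V$ are matrix-valued, and all the coefficients may be unbounded. When $V$ is comparable to a scalar function $v>0$, the heart of the problem is the \emph{maximal inequality}
\begin{equation}\label{max}
\|v\uu\|_p\le C\|\A\uu\|_p ,
\end{equation}
which excludes cancellations between the potential and the other terms. For $\Delta-v$ and $p=1$ it always holds \cite{Ka}, but for $p>1$ it may fail. Two kinds of sufficient conditions have been widely studied.

The first is the oscillation condition
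\begin{equation}\label{osc}
\langle Q\nabla v,\nabla v\rangle^{1/2}\le\gamma v^{3/2}+C_\gamma ,
\end{equation}
with $\gamma$ small, which goes back to \cite{EG,Da}. It was used for scalar operators with unbounded coefficients in \cite{MPRS,MPPS}, and by Angiuli, Lorenzi, Mangino and Rhandi \cite{ALMR} for systems with first-order coupling (see also \cite{ALM}). The paper \cite{ALMR} is our starting point. The method is to multiply the equation by $v^{p-1}|\uu|^{p-2}\uu$ and to integrate by parts. It allows for very general diffusion coefficients. However, the drift in these papers is dominated by $\sqrt v$, and \eqref{osc} already fails for $Q=I$ and $v=1+x_1^2x_2^2$.

The second is the reverse H\"older condition $v\in B_p$, which requires the $L^p$ and $L^1$ averages of $v$ over balls to be comparable. After the work of Nourrigat, Guibourg and Zhong on polynomials (see \cite{Gu} and the account in \cite{HN}), Shen \cite{Sh} proved \eqref{max} for $\Delta-v$ when $v\in B_q$, $q\ge d/2$ and $p\le q$. Auscher and Ben Ali \cite{AB} removed the restriction $q\ge d/2$. This theorem has been extended to nilpotent groups \cite{Li}, to doubling manifolds with a Poincar\'e inequality \cite{BB}, to the heat operator \cite{CMS} and, recently, to vector-valued and magnetic Schr\"odinger operators \cite{ALLR,ALLOR,ALL}. The proofs rest on doubling and on kernel, Fefferman--Phong or mean value estimates. These tools are not available for a general operator with unbounded coefficients.

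We show that none of them is needed. Let $L$ generate a positive semigroup, contractive in $L^1$ and $L^\infty$, on a $\sigma$-finite measure space, and let $J_\lambda$ be the adjoint of $\lambda(\lambda-L)^{-1}$. Our main result, Theorem \ref{thm-RH}, states that
\[
(J_\lambda^kv^p)^{1/p}\le KJ^k_\lambda v<\infty\quad(\lambda\ge\omega)
\qquad\Longrightarrow\qquad
\|v\uu\|_p\le C\|(\omega+V-L)\uu\|_p ,
\]
with $C$ depending only on $p$, $k$ and $K$, and that $L-V$ is a generator on $D(L)\cap D(v)$. For $L=\Delta$ this contains the maximal inequality of \cite{Sh,AB}. But $L$ may also be degenerate, nonlocal or of the first order, and the semigroup need not be symmetric or analytic. For instance, we determine the domain of every Ornstein--Uhlenbeck operator, hypoelliptic or not, perturbed by any positive power of the modulus of a polynomial (Example \ref{ex-OU}).

Since the resolvent is seldom explicit, in Section \ref{sec-type} we give a second criterion, which involves only the coefficients. It asks for a condition like \eqref{osc} on the derivatives of $v$ of \emph{some} order along the operator. Conditions of this kind are known for Euclidean magnetic Schr\"odinger operators (see \cite{Gu,HN}). Here the vector fields and the drift are arbitrary, and H\"ormander's condition is not required.

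In Section \ref{sec-full} we apply both criteria to \eqref{opA}. We prove that $\A$ generates a contraction semigroup on its maximal domain and that \eqref{max} holds there. The drift $F$ need not be controlled by $v$, and the matrices $B^i$ need be neither symmetric nor continuous. We also identify the domain with $D(\cL)\cap D(v)$. When $B^i\ne0$, this last step requires a second-order estimate for the scalar operator $\cL$, unless $p\le 2$ and the second criterion is used (see Theorem \ref{thm-main} and Proposition \ref{prop-CZ}).

As in \cite{ALMR} we use a multiplier, but we replace $v^{p-1}$ by a function $U\ge0$ adapted to the operator. We construct $U$ and $\rho\ge v$ such that, up to constants and a shift,
\begin{equation}\label{LE}
(v-L^*)U\ge\rho^p,\qquad U\le C\rho^{p-1}.
\end{equation}
Thus $U$ is a supersolution of an equation of Lane--Emden type. The link between such equations and weighted norm inequalities is classical (see \cite{BP,KV,GSV}), and so is the use of semigroup averages to define classes of weights (see \cite{PV}). What is new is the solution of \eqref{LE}, in Propositions \ref{prop-RH} and \ref{prop-type}.

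\medskip
\noindent{\bf Notation.}
Throughout, $p\in(1,\infty)$ and $p'=p/(p-1)$. The space $\C^m$ carries its Euclidean structure, vector-valued functions are in bold, and scalar operators act on them componentwise. We write $a\wedge b=\min\{a,b\}$ and $|X\uu|^2=\sum_{i=1}^r|X_i\uu|^2$, and $\chi_A$ is the characteristic function of $A$. Inequalities between measurable functions hold almost everywhere. For operators, $P_1\le P_2$ means that $P_2-P_1$ preserves positivity. We often use H\"older's inequality $P(fg)\le(Pf^p)^{1/p}(Pg^{p'})^{1/p'}$, valid for $P\ge0$ and $f,g\ge0$.

\section{Reverse H\"older potentials}\label{sec-RH}

Let $(E,\mu)$ be a $\sigma$-finite measure space and let $T(t)$ be a positive $C_0$-semigroup of contractions in $L^1(\mu)$, with generator $L_1$. For $\lambda>0$ and $0\le w\in L^\infty(\mu)$ we define the operators
\[
R^w_\lambda=\big((\lambda+w-L_1)^{-1}\big)^*,\qquad J^w_\lambda=\lambda R^w_\lambda
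\]
in $L^\infty(\mu)$. We omit $w$ when $w=0$; the superscripts $i,j,k,l$ always denote powers. These operators are positive and decrease as $w$ increases. They extend to nonnegative measurable functions by monotone convergence. Since $\int_EL_1u\,d\mu\le0$ for $0\le u\in D(L_1)$, we have
\begin{equation}\label{mass}
R^w_\lambda(\lambda+w)\le1 .
\end{equation}
The resolvent identity reads
\begin{equation}\label{res}
J^w_\nu=\frac\nu\lambda J^w_\lambda+\Big(1-\frac\nu\lambda\Big)J^w_\lambda J^w_\nu ,
\end{equation}
and it implies that
\begin{equation}\label{res2}
J_\lambda J_\nu\le\frac{\lambda}{\lambda-\nu}J_\nu,\qquad J_\lambda^i\le2^{i-1}\frac\lambda\nu J_\nu,\qquad\lambda\ge2\nu,\ i\ge1 .
\end{equation}

\begin{hypo}\label{hyp-RH}
The function $v:E\to[0,\infty)$ is measurable, and there are an integer $k\ge1$ and constants $K\ge1$, $\omega>0$ such that
\begin{equation}\label{RH}
(J^k_\lambda v^p)^{1/p}\le KJ^k_\lambda v<\infty,\qquad\lambda\ge\omega .
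\end{equation}
\end{hypo}

If $T(t)$ is also contractive for the $L^\infty$ norm, then it induces a $C_0$-semigroup of contractions in $L^p(\mu;\C^m)$, whose generator we denote by $L_p$.

\begin{theorem}\label{thm-RH}
Let $T(t)$ be contractive also for the $L^\infty$ norm and let Hypothesis $\ref{hyp-RH}$ hold. Let $V:E\to\C^{m\times m}$ be measurable and satisfy, for some constant $c_1$,
\begin{equation}\label{V}
\re\langle V\xi,\xi\rangle\ge v|\xi|^2,\qquad|V\xi|\le c_1v|\xi|,\qquad\xi\in\C^m .
\end{equation}
Then $L_p-V$, with domain $\{\uu\in D(L_p):v\uu\in L^p(\mu;\C^m)\}$, generates a $C_0$-semigroup of contractions in $L^p(\mu;\C^m)$. On this domain,
\begin{equation}\label{max-RH}
\|v\uu\|_p\le C\|(\omega+V-L_p)\uu\|_p ,
\end{equation}
where $C$ depends only on $p$, $k$ and $K$.
\end{theorem}

\begin{remark}\label{rem-RH}
(i) Condition \eqref{RH} is preserved, with the same constants, by sums and positive multiples of potentials. If it holds for every $\lambda>0$, then we can let $\omega$ tend to $0$ in \eqref{max-RH}. Replacing $T(t)$ by $e^{-bt}T(t)$, $b>0$, only changes $K$ to $2^kK$ and $\omega$ to $\max\{\omega,b\}$.

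(ii) Suppose that $E=\Rd$ and that $T(t)$ has two-sided Gaussian bounds. If $2k>d$, then the kernel of $J^k_\lambda$ lies between $c\lambda^{d/2}\chi_{\{\sqrt\lambda|x-y|\le1\}}$ and $C\lambda^{d/2}e^{-c\sqrt\lambda|x-y|}$. For $v\in B_p$ the measure $v^pdx$ is doubling, so \eqref{RH} holds for every $\lambda>0$. We thus recover the maximal inequality of \cite{Sh,AB}. Already in that case the exponent $p$ in \eqref{RH} cannot be lowered (see \cite{Sh}). The power $k$ is needed to include singular potentials, because the kernel of $J_\lambda$ itself is unbounded when $d\ge2$.
\end{remark}

The following lemma reduces the proof to bounded potentials.

\begin{lemma}\label{lem-trunc}
Under Hypothesis $\ref{hyp-RH}$, there is $c_*=c_*(p,K)>0$ such that
\[
J^k_\lambda(v\wedge a)\ge c_*\big((J^k_\lambda v)\wedge a\big),\qquad\lambda\ge\omega,
\]
for every constant $a>0$. In particular, $v\wedge a$ satisfies \eqref{RH} with constant $K/c_*$.
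\end{lemma}

\begin{proof}
Set $g=J^k_\lambda v$. For $b>0$ we have $v\le(1+b/a)(v\wedge a)+b^{1-p}v^p$. Hence, outside a null set,
\[
g\le(1+b/a)J^k_\lambda(v\wedge a)+b^{1-p}K^pg^p
\]
for all rational $b>0$, and then for all $b>0$. At a point where $g>0$ we choose $b=(2K^p)^{1/(p-1)}g$. The last term becomes $g/2$ and the first claim follows. The second one follows because $(J^k_\lambda(v\wedge a)^p)^{1/p}\le(Kg)\wedge a$.
\end{proof}

We now construct the multiplier.

\begin{proposition}\label{prop-RH}
Let $v\in L^\infty(\mu)$ satisfy Hypothesis $\ref{hyp-RH}$. Then there exist constants $N\ge2$ and $C$, depending only on $p$, $k$ and $K$, and a function $\rho\in L^\infty(\mu)$ such that $\rho\ge v$ and
\[
U:=R^v_{N\omega}\rho^p\le C\rho^{p-1}.
\]
\end{proposition}

\begin{proof}
For $\nu\ge\omega$ we set $g_\nu=J^k_\nu v$ and $h_\nu=J^k_\nu v^p$, so that
\begin{equation}\label{gh}
g_\nu^p\le h_\nu\le K^pg_\nu^p .
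\end{equation}
Let $\Lambda=\{2^i\omega:i=0,1,\ldots\}$ and
\[
\rho=\max\Big\{\omega,\ v,\ \sup_{\lambda\in\Lambda}(g_\lambda\wedge\lambda)\Big\}.
\]
We split the proof into six steps. Unless otherwise stated, constants depend only on $p$, $k$ and $K$, and $\nu\ge\omega$ is arbitrary.

{\bf Step 1.} We show that there is $\Theta\ge1$ such that
\begin{equation}\label{doub}
g_\nu\le\Theta g_{2\nu}.
\end{equation}
Recall that, in the weak$^*$ sense,
\begin{equation}\label{gamma}
J^k_\nu=\frac{\nu^k}{(k-1)!}\int_0^\infty t^{k-1}e^{-\nu t}T(t)^*dt .
\end{equation}
The operator $P=\nu^k(R^k_\nu-R^k_{(1+\eps)\nu})$ is obtained by inserting the factor $1-e^{-\eps\nu t}$ in this integral. Hence $0\le P\le J^k_\nu$ and $P1\le k\eps$. H\"older's inequality and \eqref{gh} give $Pv\le(k\eps)^{1/p'}Kg_\nu$. We take $1+\eps=2^{1/s}$, with $s\in\N$ so large that $Pv\le g_\nu/2$. Then $R^k_\nu v\le2R^k_{(1+\eps)\nu}v$, and $s$ iterations give \eqref{doub} with $\Theta=2^s$.

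{\bf Step 2.} We show that for all $N\ge2$ and $\eta>0$ there is $a>0$, depending also on $N$ and $\eta$, such that
\begin{equation}\label{kill}
J^v_{N\nu}\chi_{\{g_\nu>a\nu\}}\le\eta .
\end{equation}
Let $\tau\ge\omega$ and $w=v\wedge\tau$. By the second resolvent identity and \eqref{mass},
\[
R^v_\tau v-R^w_\tau w=R^v_\tau\big[(v-w)(1-R^w_\tau w)\big]\ge0 .
\]
Since $w\le\tau$, we also have $R^w_\tau\ge R_{2\tau}$. Using \eqref{res2} we obtain
\[
R^v_\tau v\ge R_{2\tau}w\ge2^{-k-1}\tau^{-1}J^k_{4\tau}w .
\]
By Lemma \ref{lem-trunc}, $R^v_\tau v\ge c:=2^{-k-1}c_*$ on $\{g_{4\tau}\ge\tau\}$. Now take $\tau=2^i\nu$ and $a=2^i\Theta^{i+2}$. By \eqref{doub}, $\{g_\nu>a\nu\}\subset\{g_{4\tau}\ge\tau\}$. Since resolvents commute, \eqref{mass} yields
\[
cJ^v_{N\nu}\chi_{\{g_\nu>a\nu\}}\le N\nu R^v_\tau R^v_{N\nu}v\le N\nu R^v_\tau1\le2^{-i}N ,
\]
and it suffices to take $i$ large.

{\bf Step 3.} Set $\delta=\frac12(4K)^{-p}$ and fix $N\ge2$ such that $KN^{-1/p'}\le1/4$ and $(N-1)^{-1}\le\delta$. We prove that
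\begin{equation}\label{contr}
J^v_{N\nu}h_\nu\le(1-\delta)h_\nu+C\nu^p .
\end{equation}
Write $\lambda=N\nu$, $g=g_\nu$ and $h=h_\nu$. By \eqref{res2},
\begin{equation}\label{upper}
J_\lambda h\le(1+\delta)h .
\end{equation}
By \eqref{res}, $J^k_\nu=P+(1-N^{-1})J_\lambda J^k_\nu$, where $P=N^{-1}J_\lambda J_\nu^{k-1}$. Thus $0\le P\le J^k_\nu$ and $P1\le N^{-1}$. As in Step 1, $Pv\le KN^{-1/p'}g\le g/4$, and therefore
\[
J_\lambda g\ge\tfrac34g .
\]
Next, let $a$ be given by Step 2 for $\eta=(8K)^{-p'}$. H\"older's inequality, \eqref{kill}, \eqref{gh} and \eqref{upper} give
\[
J^v_\lambda g\le a\nu+J^v_\lambda(g\chi_{\{g>a\nu\}})\le a\nu+\eta^{1/p'}(J_\lambda h)^{1/p}\le a\nu+\tfrac14g .
\]
The operator $S=J_\lambda-J^v_\lambda$ is positive and $S1\le1$. On $\{g\ge4a\nu\}$ the last two estimates show that $Sg\ge g/4$, whence
\[
Sh\ge Sg^p\ge(Sg)^p\ge(g/4)^p\ge2\delta h .
\]
Subtracting this from \eqref{upper}, we get $J^v_\lambda h\le(1-\delta)h$ on this set. On its complement, $J^v_\lambda h\le2h\le2(4aK\nu)^p$. This proves \eqref{contr}.

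{\bf Step 4.} We show that there is an integer $l\ge1$ such that
\begin{equation}\label{decay}
(J^v_{N\nu})^lh_\nu\le C\nu^p .
\end{equation}
Choose $l$ with $(1-\delta/2)^l(2K\Theta)^p\le1/2$ and set
\[
b=\sup_{\nu\ge\omega}\nu^{-p}\|(J^v_{N\nu})^lh_\nu\|_\infty ,
\]
which is finite because $v$ is bounded. By \eqref{res}, $J^v_{N\nu}=J^v_{2N\nu}M$, where $M=\frac12(I+J^v_{N\nu})$ commutes with $J^v_{2N\nu}$ and satisfies $M1\le1$. From \eqref{contr}, \eqref{gh} and \eqref{doub} we get
\[
M^lh_\nu\le(1-\delta/2)^lh_\nu+Cl\nu^p\le(1-\delta/2)^l(K\Theta)^ph_{2\nu}+Cl\nu^p .
\]
Applying $(J^v_{2N\nu})^l$, we find that $b\le b/2+Cl$, and \eqref{decay} follows.

{\bf Step 5.} We prove the pointwise maximal estimate
\begin{equation}\label{hopf}
J_\nu\rho^p\le C(\nu^p+J_\nu v^p).
\end{equation}
If $\lambda\ge4\nu$, then $g_\lambda\le2^kJ_{\lambda/2}v\le2^{k+1}(\lambda/2-\nu)R_{\lambda/2}v$ by \eqref{res2}. Hence
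\[
\rho\le4\nu+v+2^{k+1}v^*,\qquad v^*=\sup_{\lambda\in\Lambda,\ \lambda\ge2\nu}(\lambda-\nu)R_\lambda v .
\]
We use the dominated ergodic theorem (see \cite[Section 1.6]{Kr}): if $S$ is a positive contraction both in $L^1(\pi)$ and in $L^\infty(\pi)$, then the supremum of the Ces\`aro means of $(S^if)_{i\ge0}$ has $L^p(\pi)$ norm at most $p'\|f\|_{L^p(\pi)}$, for every $f\ge0$.

Fix $0\le\varphi\in L^1(\mu)$ and define the finite measure $\pi$ by $\int_Ef\,d\pi=\int_E\varphi J_\nu f\,d\mu$. For $\tau>\nu$ the operator $S=(\tau-\nu)R_\tau$ satisfies $S1\le1$ and $J_\nu S\le J_\nu$. So it induces a positive contraction in $L^1(\pi)$ and in $L^\infty(\pi)$. If $\nu<\lambda<\tau$, then
\[
(\lambda-\nu)R_\lambda v=(1-s)\sum_{i=0}^\infty s^iS^i(Sv),\qquad s=\frac{\tau-\lambda}{\tau-\nu},
\]
and this Abel mean is a convex combination of Ces\`aro means. Applying the ergodic theorem and letting $\tau$ tend to $\infty$, we obtain $\|v^*\|_{L^p(\pi)}\le p'\|v\|_{L^p(\pi)}$. As $\varphi$ is arbitrary, $J_\nu(v^*)^p\le(p')^pJ_\nu v^p$, and \eqref{hopf} follows.

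{\bf Step 6.} We conclude the proof. Let $j=l+k$ and $\lambda=N\nu$. Since $J^v_\lambda\le NJ_\nu$, estimates \eqref{hopf} and \eqref{decay} give
\begin{equation}\label{decay2}
(J^v_\lambda)^j\rho^p\le N^k(J^v_\lambda)^lJ^k_\nu\rho^p\le C(J^v_\lambda)^l(\nu^p+h_\nu)\le C\lambda^p .
\end{equation}
This holds for every $\lambda\ge\lambda_0:=N\omega$. Taylor's formula for the resolvent reads
\[
R^v_{\lambda_0}=\sum_{i=1}^{j-1}(\lambda-\lambda_0)^{i-1}(R^v_\lambda)^i+(j-1)\int_{\lambda_0}^\lambda(s-\lambda_0)^{j-2}(R^v_s)^jds .
\]
We apply it to $\rho^p$. Using \eqref{decay2} in the integral, and \eqref{res2} and \eqref{hopf} in the sum, we get
\begin{equation}\label{U}
U\le\frac1\lambda\sum_{i=1}^{j-1}J^i_\lambda\rho^p+C\int_0^\lambda s^{p-2}ds\le C(R_\nu v^p+\nu^{p-1}).
\end{equation}
Now $e^{-t}\le C\sum_{i\ge0}(2^it)^{k-1}e^{-2^it}$ for $t>0$: keep the term $i=0$ if $t\ge1$, and the term with $2^it\in[1,2)$ otherwise. Hence, by \eqref{gamma},
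\[
R_\nu v^p\le C\sum_{i=0}^\infty(2^i\nu)^{-1}h_{2^i\nu}.
\]
Let $\nu\in\Lambda$. On $\{\nu/2\le\rho<\nu\}$ the definition of $\rho$ forces $g_{2^i\nu}\le\rho$, so that $h_{2^i\nu}\le K^p\rho^p$, for every $i\ge0$. Thus \eqref{U} gives $U\le C\rho^{p-1}$ on this set. These sets cover $E$ as $\nu$ ranges over $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm-RH}$]
The operator $L_p-V$ is dissipative, since $L_p$ and $-V$ are. Suppose first that $v$ is bounded, so that $L_p-V$ is a generator. Let $N$, $\rho$ and $U$ be as in Proposition \ref{prop-RH}. The semigroup $S(t)$ generated by $L_1-v-N\omega$ is positive and contractive in $L^1$ and $L^\infty$, so $|S(t)\uu|^p\le S(t)|\uu|^p$. By the convexity of $|\cdot|^p$,
\[
|\uu|^p-S(t)|\uu|^p\le p|\uu|^{p-2}\re\langle\uu-S(t)\uu,\uu\rangle .
\]
Take $\uu\in D(L_p)$, multiply by $U/t$ and integrate over $E$. By the definition of $U$, the left-hand side becomes $t^{-1}\int_0^t\int_E\rho^pS(s)|\uu|^pd\mu\,ds$. Letting $t$ tend to $0$ and using \eqref{V}, we obtain
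\begin{align*}
\|\rho\uu\|^p_p&\le p\int_EU|\uu|^{p-2}\re\langle(N\omega+v-L_p)\uu,\uu\rangle d\mu\\
&\le C\|\rho\uu\|_p^{p-1}\|(N\omega+V-L_p)\uu\|_p .
\end{align*}
By dissipativity, $\omega\|\uu\|_p\le\|(\omega+V-L_p)\uu\|_p$, and \eqref{max-RH} follows.

In the general case, set $v_n=v\wedge n$ and $V_n=(v_n/v)V$, with $V_n=0$ where $v=0$. Given $\f\in L^p(\mu;\C^m)$, let $\uu_n=(\omega+V_n-L_p)^{-1}\f$. By Lemma \ref{lem-trunc} and the first part, $\|v_n\uu_n\|_p\le C\|\f\|_p$. Hence the sequences $(\uu_n)$, $(v_n\uu_n)$, $(V_n\uu_n)$ and $(L_p\uu_n)$ are bounded, and they converge weakly along a subsequence. Let $\uu$ be the limit of the first one. On each set $\{v\le a\}$ we eventually have $v_n=v$ and $V_n=V$, so the second and third limits are $v\uu$ and $V\uu$. The graph of $L_p$ is weakly closed. Therefore $\uu\in D(L_p)$, $(\omega+V-L_p)\uu=\f$ and $\|v\uu\|_p\le C\|\f\|_p$.

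By dissipativity this solution is unique, which proves \eqref{max-RH}. Finally, a dissipative operator on a reflexive space which satisfies the range condition generates a contraction semigroup (see \cite[Corollary II.3.20]{EN}).
\end{proof}

\begin{example}\label{ex-OU}
Let $\cL={\rm Tr}(QD^2)+\langle Mx,\nabla\rangle$, where $Q\ge0$ and $M$ are arbitrary real constant matrices, and let $L_p$ generate the associated Ornstein--Uhlenbeck semigroup in $L^p(\Rd)$. Let $v$ be a finite sum of functions $|f|^s$, where each $f$ is a real polynomial and each $s$ is positive. After multiplication by $e^{-t|{\rm Tr}M|}$, the semigroup is contractive in $L^1$ and $L^\infty$, and Hypothesis \ref{hyp-RH} holds with $k=1$ for every $p$ (see Subsection \ref{app-OU}). Hence, for every $V$ satisfying \eqref{V} and every $p\in(1,\infty)$, the operator $L_p-V$ is a generator on $D(L_p)\cap D(v)$. This applies, for instance, to the Kolmogorov operator $\Delta_y+\langle y,\nabla_x\rangle$ and to pure transport operators.
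\end{example}

\section{Potentials of finite type}\label{sec-type}

In this section $\sigma_1,\ldots,\sigma_r$ and $F$ are arbitrary $C^\infty$ vector fields on $\Rd$, and $Q$ may degenerate. Besides $X_1,\ldots,X_r$ we use the second-order operator
\[
X_0=\cL':=\dv(Q\nabla)-\langle F,\nabla\rangle .
\]
For a word $I=i_1\cdots i_l$ in the letters $0,\ldots,r$ we set $X_I=X_{i_1}\cdots X_{i_l}$; the empty word gives the identity. The weight $\|I\|$ is the number of letters of $I$, each $0$ being counted twice, and $e_I=1+\|I\|/2$.

\begin{definition}
Let $n\ge0$ be an integer and $\gamma>0$. A positive function $v\in C^\infty(\Rd)$ is \emph{of type $(n,\gamma)$} if there is $C_\gamma\ge0$ such that
\begin{equation}\label{type}
|X_{iI}v|\le\gamma\rho^{e_{iI}}+C_\gamma,\qquad\text{where}\quad\rho=\sum_{\|I'\|\le n}|X_{I'}v|^{1/e_{I'}},
\end{equation}
for every letter $i$ and every word $I$ with $\|I\|\le n<\|iI\|$.
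\end{definition}

For $n=0$ we have $\rho=v$, and \eqref{type} amounts to \eqref{osc} together with $|\cL'v|\le\gamma v^2+C_\gamma$. Adding a constant $\tau>0$ to $v$ changes $\rho$ to $\rho+\tau$. So, for $\tau$ large, $v+\tau$ satisfies \eqref{type} with $C_\gamma=0$.

\begin{proposition}\label{prop-type}
For every $n\ge0$ and $\beta>0$ there exist $\gamma_0>0$ and $C$, depending only on $n$, $r$, $p$ and $\beta$, with the following property. If $v$ is of type $(n,\gamma_0)$ with $C_{\gamma_0}=0$, then there is $U\in C^\infty(\Rd)$ such that
\[
C^{-1}\rho^{p-1}\le U\le C\rho^{p-1},\qquad\beta vU-\cL'U\ge\rho^p .
\]
\end{proposition}

We obtain $U$ as a universal function of the derivatives $X_Iv$. The correctors in Step 1 below are in the spirit of hypocoercivity \cite{Vi}, and the induction in Step 2 is suggested by that of Helffer and Nourrigat \cite{HN85}.

\begin{proof}
Consider the Euclidean space of the variables $y=(y_I)_{\|I\|\le n}$, with the convention that $y_I=0$ if $\|I\|>n$, and the dilations $y\mapsto(t^{e_I}y_I)$. Below, functions of $y$ are defined for $y\neq0$, and homogeneity refers to these dilations. Let $\Sigma$ be the unit sphere and let $\cN$ be the smooth function, homogeneous of degree $1$, which equals $1$ on $\Sigma$. Set $Z_i=\sum_Iy_{iI}\partial_I$ for $1\le i\le r$, and
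\[
\cM=\sum_Iy_{0I}\partial_I+\sum_{i=1}^r\sum_{I,I'}y_{iI}y_{iI'}\partial_I\partial_{I'},\qquad\cH=\beta|y_\emptyset|-\cM .
\]
The operator $\cH$ raises the degree of homogeneity by $1$. Moreover, $\cM y_I=y_{0I}$, $Z_iy_I=y_{iI}$ and
\[
\cM(\Phi\Psi)=\Phi\cM\Psi+\Psi\cM\Phi+2\sum_{i=1}^rZ_i\Phi\,Z_i\Psi .
\]
We write $s_j=\sum_{\|I\|=j}y_I^2$, which has degree $j+2$. We will use twice the following fact:
\begin{itemize}
\item[$(*)$] if $f,g$ are continuous on a compact set, $g\ge0$, and $f>0$ on $\{g=0\}$, then $f+cg>0$ for all large $c$.
\end{itemize}

{\bf Step 1.} We construct a smooth function $W>0$ of degree $0$ such that $\cH W>0$. Let $G_j=\{y\in\Sigma:y_I=0\text{ if }\|I\|<j\}$, so that $G_0=\Sigma$ and $G_{n+1}=\emptyset$. For $1\le j\le n$, the polynomial
\[
P_j=\sum_{\|I\|=j-1}y_I^2+\sum_{\|I\|=j-2}y_Iy_{0I}
\]
has degree $j+1$. On $G_j$ we have $P_j=0$, $Z_iP_j=0$ for every $i$, and
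\[
\cM P_j=2\sum_{\|I\|=j-1}\sum_{i=1}^ry_{iI}^2+\sum_{\|I\|=j-2}y_{0I}^2\ge s_j .
\]
Set $f_j=\cM(\cN^{-j-1}P_j)$ for $1\le j\le n$, and $f_0=|y_\emptyset|$. Then each $f_j$ is nonnegative on $G_j$, and its zeros in $G_j$ belong to $G_{j+1}$. Applying $(*)$ on $G_n,G_{n-1},\ldots,G_0$ in turn, we find $b_j>0$ such that $\sum_{j=0}^nb_jf_j>0$ on $\Sigma$. Let
\[
W=b-\sum_{j=1}^nb_j\cN^{-j-1}P_j ,
\]
where the constant $b$ is so large that $\beta W\ge b_0$. Then $\cH W\ge\sum_{j=0}^nb_jf_j>0$.

{\bf Step 2.} We construct a smooth function $\Phi>0$ of degree $p-1$ such that $\cH\Phi>0$. Let $H_j=\{y\in\Sigma:y_I=0\text{ if }\|I\|>j\}$, so that $H_{-1}=\emptyset$ and $H_n=\Sigma$. Starting from $\Phi_{-1}=0$, we define by induction smooth functions $\Phi_j>0$, of degree $p-1$, such that $\cH\Phi_j>0$ on $H_j$.

Let $a=(p-1)/(j+2)$ and $\Psi_\eps=(s_j+\eps\cN^{j+2})^a$ for $\eps\in(0,1)$. The functions $Z_is_j$ and $\cM s_j$ vanish on $H_j$. Hence, by the chain rule, on $H_j$ we have
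\[
|Z_i\Psi_\eps|+|\cM\Psi_\eps|\le C\eps(s_j+\eps)^{a-1}\le C\eps^{a\wedge1}.
\]
It follows that $\cH(\Psi_\eps W)$ tends to $s_j^a\cH W$ uniformly on $H_j$ as $\eps$ tends to $0$. By Step 1, this limit is nonnegative and its zero set in $H_j$ is $H_{j-1}$. By $(*)$, there is $c>0$ such that $\cH\Phi_{j-1}+cs_j^a\cH W>0$ on $H_j$. So we can take $\Phi_j=\Phi_{j-1}+c\Psi_\eps W$ with $\eps$ small.

By homogeneity and compactness, a multiple $\Phi$ of $\Phi_n$ satisfies
\begin{equation}\label{Phi}
\cH\Phi(y)\ge2\Big(\sum_{\|I\|\le n}|y_I|^{1/e_I}\Big)^p .
\end{equation}

{\bf Step 3.} Let $Y=(X_Iv)_{\|I\|\le n}$, which never vanishes because $v>0$, and set $U=\Phi(Y)$. By homogeneity, $U$ is comparable to $\rho^{p-1}$, and
\[
|\partial_I\Phi(Y)|\le C\rho^{p-1-e_I},\qquad|\partial_I\partial_{I'}\Phi(Y)|\le C\rho^{p-1-e_I-e_{I'}} .
\]
The chain rule gives
\[
\cL'U=\sum_I\partial_I\Phi(Y)X_{0I}v+\sum_{i=1}^r\sum_{I,I'}\partial_I\partial_{I'}\Phi(Y)X_{iI}v\,X_{iI'}v .
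\]
This differs from $(\cM\Phi)(Y)$ only by the terms containing a word of weight larger than $n$. Note that $e_{0I}=e_I+1$ and $e_{iI}=e_I+1/2$ for $i\ge1$. Thus, if $\gamma_0\le1$, condition \eqref{type} bounds the sum of these terms by $C\gamma_0\rho^p$. By \eqref{Phi}, $\beta vU-\cL'U\ge(2-C\gamma_0)\rho^p$, and it suffices to take $\gamma_0\le1/C$.
\end{proof}

\section{The full operator $\A$}\label{sec-full}

We now turn to the operator \eqref{opA}, under the following assumptions.

\begin{hyp}\label{hyp-A}
\begin{enumerate}[\rm(i)]
\item
The real vector fields $\sigma_i$ and $F$ are of class $C^1$, and $Q(x)$ is positive definite for every $x\in\Rd$. The functions $B^i,V:\Rd\to\C^{m\times m}$ are measurable and locally bounded.
\item
There are a measurable function $v$, with positive infimum $c_0$, and constants $c_1,\kappa,\theta\ge0$ such that \eqref{V} holds,
\[
\Big|\sum_{i=1}^rB^i\eta_i\Big|^2\le\kappa^2v\sum_{i=1}^r|\eta_i|^2\quad(\eta_i\in\C^m),\qquad\dv F\ge-\theta v,
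\]
and
\begin{equation}\label{beta}
\beta:=1-\frac\theta p-\frac{\kappa^2}{4\min\{1,p-1\}}>0 .
\end{equation}
\item
There is a positive function $\psi\in C^1(\Rd)$, diverging at infinity, such that $|X\psi|+|\langle F,\nabla\psi\rangle|\le C\psi$.
\item
One of the following conditions holds.
\begin{enumerate}[\rm(a)]
\item
The function $v$ satisfies Hypothesis $\ref{hyp-RH}$ for a positive contraction semigroup in $L^1(\Rd)$ whose generator extends the operator $\varphi\mapsto\dv(Q\nabla\varphi+F\varphi)$, $\varphi\in C^\infty_c(\Rd)$.
\item
The fields $\sigma_i$ and $F$ are of class $C^\infty$ and, for some $n$, the function $v$ is of type $(n,\gamma_0)$, where $\gamma_0=\gamma_0(n,r,p,\beta)$ is given by Proposition $\ref{prop-type}$.
\end{enumerate}
\end{enumerate}
\end{hyp}

We denote by ${\bm A}_p$ the realization of $\A$ on the first of the two spaces
\begin{align*}
D_{p,\max}&=\{\uu\in L^p(\Rd;\C^m)\cap W^{2,p}_{\rm loc}(\Rd;\C^m):\A\uu\in L^p(\Rd;\C^m)\},\\
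D_p&=\{\uu\in W^{2,p}_{\rm loc}(\Rd;\C^m):\cL\uu,\ v\uu\in L^p(\Rd;\C^m)\}.
\end{align*}
By interior elliptic estimates, $D_p$ is a Banach space with the norm $\|\cL\uu\|_p+\|v\uu\|_p$.

\begin{theorem}\label{thm-main}
Under Hypotheses $\ref{hyp-A}$, the operator ${\bm A}_p$ is invertible and generates a $C_0$-semigroup of contractions in $L^p(\Rd;\C^m)$, which is analytic if $F=0$. Moreover,
\begin{equation}\label{max-A}
\|v\uu\|_p\le C\|\A\uu\|_p,\qquad\uu\in D_{p,\max},
\end{equation}
and in case {\rm(b)} one can replace $v$ by the function $\rho$ in \eqref{type}. Finally, $D_{p,\max}=D_p$ if all the matrices $B^i$ vanish, or if {\rm(b)} holds and $p\le2$.
\end{theorem}

\begin{remark}
Taking the columns of $Q^{1/2}$ as the fields $\sigma_i$, the bound on $B^i$ is that of \cite{ALMR}, up to the value of $\kappa$. For $F=0$, condition (iii) is equivalent to the corresponding one in \cite{ALMR}. The main difference is that (iv) replaces \eqref{osc}. Theorem \ref{thm-main} does not literally contain the theorem of \cite{ALMR}, where $v$ is only of class $C^1$, the bound on $\gamma$ is explicit, and the symmetry of $B^i$ allows for large $\kappa$ when $p$ is close to $2$.
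\end{remark}

The multipliers enter the proof through the next lemma. Given $\uu$ and $\eps>0$, we set $w_\eps=(|\uu|^2+\eps)^{1/2}$ and $\varphi_\eps=w_\eps^p-\eps^{p/2}$. For a ball $\Omega$, let $\mathcal W(\Omega)$ be the space of functions which belong to $W^{2,q}(\Omega;\C^m)$ for every $q<\infty$ and vanish on $\partial\Omega$.

\begin{lemma}\label{lem-mult}
Under Hypotheses $\ref{hyp-A}${\rm(i)--(ii)}, there is $\delta>0$ with the following property. Let $\uu\in\mathcal W(\Omega)$, $\re\lambda\ge0$ and $\f=\lambda\uu-\A\uu$. If $0\le U\in L^\infty(\Omega)$ and the distribution $\cL'U$ belongs to $L^\infty(\Omega)$, then
\begin{multline}\label{mult}
\int_\Omega\big[(p\re\lambda+\beta v)U-\cL'U\big]|\uu|^pdx+p\delta\limsup_{\eps\to0}\int_\Omega Uw_\eps^{p-2}|X\uu|^2dx\\
\le p\int_\Omega U|\f||\uu|^{p-1}dx .
\end{multline}
\end{lemma}

\begin{proof}
By \eqref{beta}, and since $p>1$, there is $\delta>0$ such that
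\[
\min\{1,p-1\}s^2-\kappa st+t^2\ge\delta s^2+p^{-1}(\theta+\beta)t^2,\qquad s,t\ge0 .
\]
The chain rule gives
\[
\cL\varphi_\eps=pw_\eps^{p-2}\big[\re\langle\cL\uu,\uu\rangle+|X\uu|^2+(p-2)|Xw_\eps|^2\big],
\]
and $|Xw_\eps|\le|X\uu|$. We insert $\cL\uu=\lambda\uu-\f-\sum_iB^iX_i\uu+V\uu$ and take $s=|X\uu|$, $t=\sqrt v|\uu|$. Since $\dv F\ge-\theta v$, we obtain
\begin{multline}\label{point}
\dv(Q\nabla\varphi_\eps+F\varphi_\eps)+\theta v\varphi_\eps\\
\ge w_\eps^{p-2}\big[(p\re\lambda+(\theta+\beta)v)|\uu|^2+p\delta|X\uu|^2-p|\f||\uu|\big].
\end{multline}
Both $\varphi_\eps$ and its gradient vanish on $\partial\Omega$, so $\varphi_\eps\in W^{2,2}_0(\Omega)$ and
\[
\int_\Omega U\dv(Q\nabla\varphi_\eps+F\varphi_\eps)dx=\int_\Omega\varphi_\eps\cL'U\,dx .
\]
We multiply \eqref{point} by $U$, integrate and let $\eps$ tend to $0$. Dominated convergence gives \eqref{mult}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm-main}$]
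We proceed in four steps. In the first two, $\Omega$ is a ball, $\uu\in\mathcal W(\Omega)$, norms are taken over $\Omega$, and constants do not depend on $\Omega$.

{\bf Step 1.} We solve the Dirichlet problem. Let $\re\lambda\ge0$ and $\f=\lambda\uu-\A\uu$. Taking $U=1$ in \eqref{mult}, we get
\begin{gather}
(\re\lambda+\beta c_0/p)\|\uu\|_p\le\|\f\|_p ,\label{diss}\\
\limsup_{\eps\to0}\int_\Omega w_\eps^{p-2}(|X\uu|^2+v|\uu|^2)dx\le C\|\f\|_p\|\uu\|_p^{p-1}.\label{energy}
\end{gather}
For every $q\in(1,\infty)$, the operator $\lambda-\A$ from $W^{2,q}\cap W^{1,q}_0$ to $L^q$ is a compact perturbation of the isomorphism $-\dv(Q\nabla)$. By bootstrapping, solutions with bounded right-hand side belong to $\mathcal W(\Omega)$. Thus \eqref{diss} and the Fredholm alternative show that $\lambda\uu-\A\uu=\f$ has a unique solution in $\mathcal W(\Omega)$ for every bounded $\f$.

If $F=0$, we also take the inner product of the equation with $w_\eps^{p-2}\uu$ and integrate by parts. The imaginary part gives
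\[
|{\rm Im}\,\lambda|\int_\Omega w_\eps^{p-2}|\uu|^2dx\le\int_\Omega|\f|w_\eps^{p-1}dx+C\int_\Omega w_\eps^{p-2}(|X\uu|^2+v|\uu|^2)dx .
\]
Together with \eqref{diss} and \eqref{energy}, this yields
\begin{equation}\label{sect}
|\lambda|\|\uu\|_p\le C\|\f\|_p,\qquad\re\lambda\ge0 .
\end{equation}

{\bf Step 2.} We prove \eqref{max-A} in $\mathcal W(\Omega)$. In both cases of Hypothesis \ref{hyp-A}(iv) there are $\lambda_0\ge0$, independent of $\Omega$, and bounded functions $U\ge0$ and $\widetilde\rho\ge\beta v$ on $\Omega$ such that $\cL'U$ is bounded and
\[
(p\lambda_0+\beta v)U-\cL'U\ge\widetilde\rho^{\,p},\qquad U\le C\widetilde\rho^{\,p-1}.
\]
In case (a), we apply Lemma \ref{lem-trunc} and Proposition \ref{prop-RH} to $(\beta v)\wedge a$, with $a\ge\beta\sup_\Omega v$, and take $\lambda_0=N\omega/p$. In case (b), we apply Proposition \ref{prop-type} to $v+\tau$, with $\tau$ large, and take $\lambda_0=\beta\tau/p$ and $\widetilde\rho=\rho+\tau$.

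Estimate \eqref{mult} with $\lambda=\lambda_0$, H\"older's inequality and \eqref{diss} with $\lambda=0$ give
\begin{equation}\label{ball}
\|\widetilde\rho\uu\|_p\le C\|\lambda_0\uu-\A\uu\|_p\le C\Big(1+\frac{p\lambda_0}{\beta c_0}\Big)\|\A\uu\|_p .
\end{equation}
In case (b) we also have $U\ge C^{-1}\widetilde\rho^{\,p-1}$. If moreover $p\le2$, then
\[
\int_\Omega\widetilde\rho^{\,p/2}|X\uu|^pdx\le\Big(\int_\Omega\widetilde\rho^{\,p-1}w_\eps^{p-2}|X\uu|^2dx\Big)^{\frac p2}\Big(\int_\Omega\widetilde\rho^{\,p}w_\eps^pdx\Big)^{1-\frac p2}.
\]
Letting $\eps$ tend to $0$ and using \eqref{mult} and \eqref{ball}, we get
\begin{equation}\label{grad}
\|\sqrt v\,|X\uu|\|_p\le C\|\A\uu\|_p .
\end{equation}

{\bf Step 3.} We show that $\lambda-\A$ is injective on $D_{p,\max}$ if $\re\lambda\ge0$. A function $\uu$ in its kernel belongs to $W^{2,q}_{\rm loc}$ for every $q<\infty$, so it satisfies \eqref{point} in $\Rd$ with $\f={\bm0}$. Let $\zeta:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set $\zeta_j=\zeta(\psi/j)$. By Hypothesis \ref{hyp-A}(iii),
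\[
|X\zeta_j|+|\langle F,\nabla\zeta_j\rangle|\le C\chi_{\{j\le\psi\le2j\}} .
\]
Since $|X\varphi_\eps|\le pw_\eps^{p-1}|X\uu|$, an integration by parts and Young's inequality give
\[
\int_{\Rd}\zeta_j^2\dv(Q\nabla\varphi_\eps+F\varphi_\eps)dx\le p\delta\int_{\Rd}\zeta_j^2w_\eps^{p-2}|X\uu|^2dx+C\int_{\{j\le\psi\le2j\}}w_\eps^pdx .
\]
We combine this with \eqref{point} and let $\eps$ tend to $0$, obtaining
\[
\beta c_0\int_{\Rd}\zeta_j^2|\uu|^pdx\le C\int_{\{\psi\ge j\}}|\uu|^pdx .
\]
Letting $j$ tend to $\infty$, we conclude that $\uu={\bm0}$.

{\bf Step 4.} Let $\f\in L^p(\Rd;\C^m)$ and $\re\lambda\ge0$. Choose bounded functions $\f_j$ converging to $\f$ in $L^p$, and let $\uu_j\in\mathcal W(B(0,j))$ solve $\lambda\uu_j-\A\uu_j=\f_j$. By \eqref{diss} and interior estimates, a subsequence converges weakly in $W^{2,p}_{\rm loc}$ to a solution $\uu\in D_{p,\max}$ of $\lambda\uu-\A\uu=\f$. This solution is unique by Step 3. It inherits \eqref{diss} and \eqref{max-A}, with $\rho$ in case (b), and also \eqref{sect} and \eqref{grad} in the respective cases. Generation follows from the Hille--Yosida theorem, and analyticity from \eqref{sect}.

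If the matrices $B^i$ vanish, then \eqref{max-A} gives $D_{p,\max}=D_p$. If (b) holds and $p\le2$, then \eqref{max-A} and \eqref{grad} give $D_{p,\max}\subset D_p$. The opposite inclusion follows from \eqref{grad} applied to $\cL-V$, whose maximal domain is $D_p$.
\end{proof}

\begin{remark}
Ellipticity is not used in Lemma \ref{lem-mult}, in \eqref{diss} or in Step 2. Hence \eqref{max-A} holds on $C^\infty_c(\Rd;\C^m)$ also when $Q$ degenerates arbitrarily and Hypothesis \ref{hyp-A}(iii) is dropped.
\end{remark}

In the remaining cases the domain can be identified as soon as the scalar operator satisfies a second-order estimate. No regularity of $v$ is needed for this.

\begin{proposition}\label{prop-CZ}
Besides Hypotheses $\ref{hyp-A}$, assume that $|\dv\sigma_i|^2\le Cv$ and that
\begin{equation}\label{CZ}
\|X_i^2u\|_p\le C(\|\cL u\|_p+\|vu\|_p),\qquad i=1,\ldots,r,
\end{equation}
for every scalar $u\in W^{2,p}_{\rm loc}(\Rd)$ for which the right-hand side is finite. Then $D_{p,\max}=D_p$.
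\end{proposition}

\begin{proof}
For $t\ge1$, Theorem \ref{thm-main} applies to the scalar operator $\cL-tv$, and the constant in \eqref{max-A} does not depend on $t$. In case (a) this follows from Remark \ref{rem-RH}(i) and \eqref{ball}. In case (b), multiplying $v+\tau$ by $t$ multiplies the function $\rho$ by at least $t^{1/(1+n/2)}$. So \eqref{type}, with $C_\gamma=0$, is preserved, and the ratio $\lambda_0/c_0$ in \eqref{ball} is unchanged. Moreover, $(tv-\cL)^{-1}$ is positive, by the maximum principle on balls and Step 4.

Let $u\in D_p$ be scalar and real-valued, and set $f=tvu-\cL u$. Then $u=z_+-z_-$, where $z_\pm=(tv-\cL)^{-1}f^\pm\ge0$ and
\[
t\|vz_\pm\|_p+\|\cL z_\pm\|_p\le C\|f\|_p .
\]
In Subsection \ref{app-LV} we show that every nonnegative $z\in W^{2,p}_{\rm loc}(\Rd)$ satisfies
\begin{equation}\label{LV}
\|\sqrt vX_iz\|_p^2\le C\|vz\|_p(\|X_i^2z\|_p+\|vz\|_p).
\end{equation}
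Hence, by \eqref{CZ}, $\|\sqrt vX_iz_\pm\|_p\le Ct^{-1/2}\|f\|_p$, and so
\[
\|\sqrt vX_iu\|_p\le C(t^{-1/2}\|\cL u\|_p+t^{1/2}\|vu\|_p),\qquad t\ge1 .
\]
It follows that the operators $\A_s=\cL+s\sum_iB^iX_i-V$, $s\in[0,1]$, are bounded from $D_p$ to $L^p$. Taking $t$ large and using \eqref{max-A} for $\A_s$, we also get $\|\uu\|_{D_p}\le C\|\A_s\uu\|_p$, uniformly in $s$. Since $\A_0$ maps $D_p$ onto $L^p$, so does $\A_1=\A$, by the method of continuity. As $\A$ is injective on $D_{p,\max}\supset D_p$, the two spaces coincide.
\end{proof}

We end with two classes of operators to which the results of \cite{ALMR} do not apply in general.

\begin{example}
Let $\sigma_i$ and $F$ be affine, with $Q$ positive definite; this includes $Q=(1+|x|^2)I$. Let $v$ be any polynomial with positive infimum. The operators $X_0,\ldots,X_r$ do not increase the degree of polynomials. So there is $n$ such that every $X_{I'}v$ is a linear combination of the functions $X_Iv$ with $\|I\|\le n$. Since $\rho\ge c_0$, we get $|X_{I'}v|\le C_{I'}\rho^{1+n/2}$, and $v$ is of type $(n,\gamma)$ for every $\gamma>0$. Hypothesis \ref{hyp-A}(iii) holds with $\psi=1+|x|^2$. Since $\dv F$ is constant, $\theta$ becomes as small as we wish after adding a constant to $V$ and $v$. Up to this shift, Theorem \ref{thm-main} applies to all $V$ and $B^i$ obeying the bounds in Hypothesis \ref{hyp-A}(ii) with $\kappa^2<4\min\{1,p-1\}$.

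If $X_i=D_i$ and $F=Mx$, then \eqref{CZ} holds, because the domain of the Ornstein--Uhlenbeck operator embeds in $W^{2,p}(\Rd)$ (see \cite{PRS}). In this case the domain of ${\bm A}_p$ is
\[
\{\uu\in W^{2,p}(\Rd;\C^m):\langle Mx,\nabla\rangle\uu,\ v\uu\in L^p(\Rd;\C^m)\}.
\]
By Subsection \ref{app-OU}, the same is true for the nonsmooth potentials $v=1+|f|^s$, where $f$ is a real polynomial and $s>0$.
\end{example}

\begin{example}
Let $X_i=(1+|x|^2)^{\alpha/4}D_i$, $1\le i\le d$, with $\alpha\in[0,2]$. Let $F=g(|x|^2)Mx$, where $g$ is any real polynomial and $M$ is skew-symmetric. Then $\dv F=0$, and Hypothesis \ref{hyp-A}(iii) holds with $\psi=1+|x|^2$. Take
\[
v=1+P\mathcal E,\qquad\mathcal E(x)=e^{(1+|x|^2)^b},
\]
where $b>0$ and $P\ge0$ is a nonzero polynomial of degree $n$. Each $X_Iv$ is bounded by $\mathcal E$ times a polynomial. On the other hand, some derivative of order $n$ of $P=(v-1)/\mathcal E$ is a nonzero constant. By the Leibniz rule, $\mathcal E$ is then bounded by $\rho^{1+n/2}$ times a polynomial. Hence $\rho^{-e_I}X_Iv$ vanishes at infinity whenever $\|I\|>n$, and $v$ is of type $(n,\gamma)$ for every $\gamma>0$. Theorem \ref{thm-main} therefore applies if $\kappa^2<4\min\{1,p-1\}$. Note that $v=1$ on the zero set of $P$, which may be unbounded, while the drift may grow like any power of $|x|$.
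\end{example}

\appendix
\section{}

\subsection{Condition \eqref{RH} for Ornstein--Uhlenbeck semigroups}\label{app-OU}
The adjoint of the semigroup in Example \ref{ex-OU} is $e^{-bt}P(t)$, where $b\ge0$ and $P(t)$ is the Ornstein--Uhlenbeck semigroup with drift matrix $-M$. By Remark \ref{rem-RH}(i), it suffices to consider $b=0$ and $v=|f|^s$.

Set $\phi_x(t)=(P(t)f^2)(x)$. The transition measures of $P(t)$ are affine images of the standard Gaussian measure. With respect to the latter, all $L^q$ quasi-norms are equivalent on the polynomials of degree at most $\deg f$. Hence, for every $q>0$, $(P(t)|f|^q)(x)$ is comparable to $\phi_x(t)^{q/2}$, uniformly in $t$ and $x$.

The semigroup $P(t)$ preserves the polynomials of degree at most $2\deg f$. So $\phi_x$ solves a linear differential equation with constant coefficients, of some order $n$, which does not depend on $x$. The function $y(t)=\phi_x(t/\lambda)$ solves a monic equation of order $n$ whose coefficients depend continuously on $1/\lambda\in[0,1/\omega]$, and which reduces to $y^{(n)}=0$ for $1/\lambda=0$. If $\omega$ is large, its solutions with initial data in the unit sphere of $\R^n$ are uniformly bounded by $Ce^{t/(sp)}$. For $q\in\{s,sp\}$, the integral $\int_0^\infty e^{-t}|y(t)|^{q/2}dt$ is then a positive continuous function of $1/\lambda$ and of these data. By compactness and homogeneity, $(J_\lambda|f|^q)(x)$ is comparable to
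\[
\Big(\sum_{i=0}^{n-1}\lambda^{-i}|\phi_x^{(i)}(0)|\Big)^{q/2},\qquad q\in\{s,sp\},
\]
uniformly in $x$ and $\lambda\ge\omega$. This gives \eqref{RH} with $k=1$.

\subsection{Proof of inequality \eqref{LV}}\label{app-LV}
We localize the square root estimate of Lions and Villani \cite{LV}. Let $\zeta_j$ be as in Step 3 of the proof of Theorem \ref{thm-main}, and set $z_\eps=z+\eps$ and $H=\zeta_j^2|X_iz|^2/z_\eps$. If $z\ge0$ is smooth, then an integration by parts gives
\begin{align*}
(p-1)\int_{\Rd}H^pdx&=\int_{\Rd}z_\eps^{1-p}(X_i+\dv\sigma_i)\big(\zeta_j^{2p}|X_iz|^{2p-2}X_iz\big)dx\\
&\le C\int_{\Rd}\Big[H^{p-1}\zeta_j^2|X_i^2z|+H^{p-\frac12}z_\eps^{\frac12}(|X_i\zeta_j|+\zeta_j|\dv\sigma_i|)\Big]dx .
\end{align*}
Since $|X_i\zeta_j|+|\dv\sigma_i|\le C\sqrt v$, H\"older's and Young's inequalities yield
\[
\|H\|_p\le C\big(\|X_i^2z\|_{L^p(K_j)}+\|vz_\eps\|_{L^p(K_j)}\big),\qquad K_j={\rm supp}\,\zeta_j .
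\]
By mollification and Fatou's lemma, this holds for every nonnegative $z\in W^{2,p}_{\rm loc}(\Rd)$. Finally, the Cauchy--Schwarz inequality gives $\|\zeta_j\sqrt vX_iz\|_p^2\le\|H\|_p\|vz_\eps\|_{L^p(K_j)}$. Letting first $\eps$ tend to $0$ and then $j$ tend to $\infty$, we obtain \eqref{LV}.

\end{document}
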